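# A short proof of the central limit theorem for weighted multilevel Langevin estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagès and Panloup proved that a weighted multilevel combination of decreasing-step Euler schemes approximates the invariant measure of a weakly confluent diffusion at rate $n^{R/(2R+1)}$, and that the correction levels add no asymptotic variance. We give a short proof of this theorem, in all three regimes and with the same constants. A single step-dependent corrector produces the whole bias expansion in one telescoping sum. A single $L^1$ ergodic lemma handles all the martingales. The proof works in every dimension and for every step exponent in $(0,1)$.

## 1. Introduction

### Known results

Lamberton and Pagès [LP] showed that the time averages of an Euler scheme with decreasing steps converge to the invariant measure of the diffusion. They proved a central limit theorem (CLT) whose best rate is $n^{1/3}$ after $n$ steps. Lemaire [L] and Lemaire, Pagès and Panloup [LPP] studied Richardson–Romberg extrapolation of two such schemes. The paper [LPP] identified weak confluence as the condition that keeps the variance unchanged.

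Pagès and Panloup [PP, Theorem 1] reached the rate $n^{R/(2R+1)}$ for every $R\ge2$ with a weighted multilevel estimator. We use the numbering of the arXiv version of [PP]. We know of no other proof of this theorem. Later results treat different estimators, such as schemes of higher weak order [PR] or constant-step multilevel averages [EP].

### What is new

The contribution is a simpler proof of [PP, Theorem 1]. The two proofs compare as follows.

| Step | Proof in [PP] | This paper |
|---|---|---|
| One Euler step | High-order expansion in space, with half-integer powers, three martingales and three remainders | Taylor's formula in the step size |
| Bias | Recursive re-expansion of weighted empirical measures, with new martingales and remainders at each round | One deterministic identity, (6), summed once |
| Ergodic input | A quoted almost sure ergodic theorem for general weights, and an analogue for coupled schemes | One unweighted $L^1$ statement, Lemma 3, proved here |
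| Unequal level lengths | Extra bias terms, estimated in an appendix | One integral comparison, (8) |

Besides basic stochastic calculus, we use only Echeverría's criterion for invariant measures. No lemma of [PP] is used.

The argument also gives slightly more than the original statement. The step exponent may lie anywhere in $(0,1)$ rather than in $(0,1/R)$. All remainders are controlled in $L^2$, so the mean-square asymptotics of [PP, Theorem 2(a)] follow too. The proof is written in dimension $d$, whereas [PP] gives details in dimension one. We do not address the second part of [PP], namely the second-order expansion under strong confluence and the parameter tuning based on it (Theorems 2(b), 2(c) and 3 there).

### Credit for the ingredients

The use of the Poisson equation for such CLTs goes back to [B] and [LP]. The corrector is an instance of the perturbed test function method [PSV]. For constant steps, related expansions appear in [TT], [MST] and [DF]. The one-step expansion (5) is in [DF], and our corrector is a dual counterpart of the modified invariant measure constructed there. The moment bound and the use of Echeverría's criterion follow [LP].

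## 2. Statement

### The diffusion

Let $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times d'}$ be locally Lipschitz with at most linear growth. The equation $d\mathsf X_t=b(\mathsf X_t)\,dt+\sigma(\mathsf X_t)\,dB_t$ has generator
$$Lu=b\cdot\nabla u+\tfrac12\operatorname{Tr}(\sigma\sigma^*D^2u).$$
Its *two-point motion* is the diffusion in $\mathbb R^{2d}$ formed by two solutions driven by the same Brownian motion $B$. The first two assumptions are those of [PP].

**(S)** There are a positive $C^2$ function $V$ and constants $\rho,\alpha,C>0$, $\beta\ge0$ such that $D^2V$ is bounded and
$$|\nabla V|^2+|b|^2\le CV,\qquad \nabla V\cdot b\le\beta-\alpha V.$$
Moreover, $V(x)/|x|^\rho\to\infty$ and $|\sigma(x)|^2=o(V(x))$ as $|x|\to\infty$.

**(C$_w$)** The diffusion has an invariant probability $\nu$. Its image $\nu_\Delta$ under $x\mapsto(x,x)$ is the only invariant probability of the two-point motion.

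Let $\mathcal P$ be the space of smooth functions that have polynomial growth together with all their derivatives. Let $L_x$ be the operator $L$ with its coefficients frozen at $x$:
$$L_xu(y)=b(x)\cdot\nabla u(y)+\tfrac12\operatorname{Tr}\big(\sigma\sigma^*(x)D^2u(y)\big).$$
Put
$$A_mu(x)=\frac1{m!}(L_x^mu)(x),$$
so that $A_0=I$ and $A_1=L$. Fix an integer $R\ge2$ and a function $f$.

**(P$_R$)** There are $g_1,\dots,g_{R+1}\in\mathcal P$ solving the successive Poisson equations
$$Lg_\ell=c_\ell-\Psi_\ell,\qquad c_\ell=\nu(\Psi_\ell),\tag{1}$$
where
$$\Psi_1=f,\qquad \Psi_\ell=\sum_{m=2}^{\ell}A_m\,g_{\ell+1-m}\quad(\ell\ge2).\tag{2}$$

This is the part of Assumption (P) of [PP] that we need. That assumption asks that *every* Poisson equation with smooth data of polynomial growth have a solution of the same kind. The growth condition there has to include derivatives: the proof in [PP] applies moment bounds to the derivatives of the successive solutions, and the discussion following (P) verifies their polynomial growth. In the setting of that discussion, $f$ and the entries of $b$ and $\sigma$ lie in $\mathcal P$, so each $A_m$ preserves $\mathcal P$. Then (P) gives (P$_R$) for every $R$ by induction, and each $\Psi_\ell$ is smooth with polynomial growth.

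### The estimator

A *step sequence* is a positive nonincreasing sequence $(h_k)_{k\ge1}$ with $h_k\to0$ and $t_k:=h_1+\dots+h_k\to\infty$. We set $t_0=0$. The corresponding Euler scheme is
$$dX_t=b(\bar X_t)\,dt+\sigma(\bar X_t)\,dB_t,\qquad \bar X_t=X_{t_{k-1}}\ \text{ for } t_{k-1}\le t<t_k.$$
Starting points are arbitrary and deterministic; Section 4 covers random ones.

Fix an integer $M\ge2$, positive numbers $q_1,\dots,q_R$ with sum $1$, and
$$\gamma_k=\gamma_1k^{-a}\quad(\gamma_1>0,\ 0<a<1),\qquad \Gamma(x)=\sum_{k\le x}\gamma_k.$$
Put $\theta_1=1$ and $\theta_r=M^{2-r}$ for $2\le r\le R$. Let $B^1,\dots,B^R$ be independent Brownian motions.

- For $r\ge1$, $X^r$ is the scheme with steps $(\theta_r\gamma_k)$ driven by $B^r$.
- For $r\ge2$, $Y^r$ is the scheme driven by the same $B^r$ in which each of these steps is cut into $M$ equal parts.

Level $r$ runs until time $T_r=\theta_r\Gamma(q_rn)$. The estimator of [PP] is
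$$\tilde\nu_n(f)=\frac1{T_1}\int_0^{T_1}f(\bar X^1_t)\,dt+\sum_{r=2}^R\frac{W_r}{T_r}\int_0^{T_r}\big(f(\bar Y^r_t)-f(\bar X^r_t)\big)\,dt .$$
To specify the real weights $W_r$, put
$$\omega_j=q_1^{-aj}+(M^{-j}-1)\sum_{r=2}^RW_r\,\theta_r^{\,j}q_r^{-aj}\qquad(j\ge0).\tag{3}$$
Then $\omega_0=1$, and we require
$$\omega_1=\dots=\omega_{R-1}=0.\tag{4}$$
Section 4 checks that the explicit weights of [PP] satisfy (4), and that $\omega_R$ and $c_{R+1}$ are the constants called $\widetilde{\mathbf W}_{R+1}$ and $c_{R+1}$ there.

**Theorem.** *Assume* (S), (C$_w$), (P$_R$) *and* (4). *Put $e_n=\tilde\nu_n(f)-\nu(f)$ and*
$$\sigma_f^2=\frac{1-a}{\gamma_1q_1^{1-a}}\;\nu\big(|\sigma^*\nabla g_1|^2\big).$$
*For $a\le\frac1{2R+1}$, put*
$$m_f=\frac{1-a}{1-a(R+1)}\,\gamma_1^R\,\omega_R\,c_{R+1}.$$

*(a) If $\frac1{2R+1}<a<1$, then $n^{(1-a)/2}e_n\Rightarrow\mathcal N(0,\sigma_f^2)$.*

*(b) If $a=\frac1{2R+1}$, then $n^{R/(2R+1)}e_n\Rightarrow\mathcal N(m_f,\sigma_f^2)$, and $m_f=2\gamma_1^R\omega_Rc_{R+1}$.*

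*(c) If $0<a<\frac1{2R+1}$, then $n^{aR}e_n\to m_f$ in $L^2$, hence in probability.*

*In (a) and (b) the second moments also converge to those of the limit.*

## 3. Proof

Sections 3.1–3.3 concern arbitrary step sequences. Constants $C$ may change from line to line. They never depend on $x$, $h$, $k$, $n$ or time. The Euler transition operator is
$$P_hu(x)=\mathbb E\,u\big(x+hb(x)+\sigma(x)B_h\big),\qquad 0<h\le h_1.$$

### 3.1 Moments

**Lemma 1.** *For every $p\ge2$, we have $\sup_t\|X_t\|_p<\infty$, and $\|X_t-X_{t_{k-1}}\|_p\le C\sqrt{h_k}$ for $t\in[t_{k-1},t_k]$.*

*Proof.* By (S), $V$ is bounded away from $0$, $\sqrt V$ is Lipschitz, and $|b|^2+|\sigma|^2\le CV$. The function $u=V^p$ satisfies $|D^2u|\le CV^{p-1}$.

Write the Euler increment as $hb(x)+\sqrt h\,\sigma(x)U$, with $U$ standard Gaussian. On the segment from $x$ to the new point, $V\le CV(x)(1+|U|)^2$. Taylor's formula therefore gives
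$$P_hu\le u+hpV^{p-1}(\beta-\alpha V)+CV^{p-1}\big(h^2V+h|\sigma|^2\big).$$
Since $p\beta+C|\sigma|^2=o(V)$ at infinity and $p\ge2$, it follows that
$$P_hu\le(1-\alpha h+Ch^2)u+Ch.$$
So $u_k=\mathbb E\,u(X_{t_k})$ is finite for every $k$, and for large $k$,
$$u_k\le(1-\alpha h_k/2)u_{k-1}+Ch_k\le\max(u_{k-1},2C/\alpha).$$
As $|x|^\rho\le CV(x)$ and $p$ is arbitrary, all moments are bounded along the grid. Both claims now follow from
$$X_t-X_{t_{k-1}}=(t-t_{k-1})\,b(X_{t_{k-1}})+\sigma(X_{t_{k-1}})(B_t-B_{t_{k-1}}).\qquad\square$$

### 3.2 The corrector

In this subsection, $O(h^j)$ denotes a function bounded by $Ch^j(1+|x|)^C$. By Lemma 1, such a function evaluated along the scheme has $L^2$ norm at most $Ch^j$.

Fix $x$ and let $y_h=x+hb(x)+\sigma(x)B_h$. For $u\in\mathcal P$, Itô's formula gives $\frac d{dh}\mathbb E\,u(y_h)=\mathbb E\,(L_xu)(y_h)$. Since $L_xu\in\mathcal P$, the $m$-th derivative is $\mathbb E\,(L_x^mu)(y_h)$. Taylor's formula in $h$ then gives
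$$P_hu=\sum_{m=0}^{R+1}h^mA_mu+O(h^{R+2}).\tag{5}$$

Define the corrector and the corrected mean by
$$G_h=\sum_{\ell=1}^{R+1}h^{\ell-1}g_\ell,\qquad c(h)=\sum_{\ell=1}^{R+1}h^{\ell-1}c_\ell .$$
Apply (5) to each $g_\ell$. For $1\le\ell\le R+1$, the coefficient of $h^\ell$ in $P_hG_h-G_h$ is $\sum_{m=1}^{\ell}A_mg_{\ell+1-m}$. By (1) and (2), this equals $Lg_1=c_1-f$ when $\ell=1$, and $Lg_\ell+\Psi_\ell=c_\ell$ when $\ell\ge2$. Hence
$$\boxed{\,P_hG_h-G_h=h\,\big(c(h)-f\big)+O(h^{R+2}).\,}\tag{6}$$
The bias terms in (6) are already constants, so no ergodic theorem is needed to identify them.

Put $\psi=\sigma^*\nabla g_1$ and define the martingale
$$N^X_t=\int_0^t\psi(\bar X_s)\cdot dB_s.$$

**Lemma 2.** *For every $n\ge1$,*
$$\Big\|\int_0^{t_n}f(\bar X_t)\,dt-\sum_{k\le n}h_k\,c(h_k)-N^X_{t_n}\Big\|_2\le C\Big(1+\Big(\sum_{k\le n}h_k^2\Big)^{1/2}+\sum_{k\le n}h_k^{R+2}\Big).$$

*Proof.* Write $x_k=X_{t_k}$, and let
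$$D_k=G_{h_k}(x_k)-P_{h_k}G_{h_k}(x_{k-1}).$$
These are martingale differences. By (6),
$$h_k\big(f(x_{k-1})-c(h_k)\big)=\big[G_{h_k}(x_{k-1})-G_{h_k}(x_k)\big]+D_k+O_{L^2}(h_k^{R+2}).$$
Sum over $k\le n$. The remainders give the last term of the bound.

The square brackets add up to
$$G_{h_1}(x_0)-G_{h_n}(x_n)+\sum_{k<n}(G_{h_{k+1}}-G_{h_k})(x_k).$$
Since $G_h$ is a polynomial in $h$ with coefficients in $\mathcal P$, this has $L^2$ norm at most $C+C\sum_k(h_k-h_{k+1})\le C$.

Finally, let $\Delta N_k=N^X_{t_k}-N^X_{t_{k-1}}$. A first-order Taylor expansion in space, together with $\nabla G_h=\nabla g_1+O(h)$ and Lemma 1, gives
$$G_{h_k}(x_k)-G_{h_k}(x_{k-1})=\Delta N_k+O_{L^2}(h_k).$$
Also $P_hG_h-G_h=O(h)$. Thus the martingale differences $D_k-\Delta N_k$ have $L^2$ norm at most $Ch_k$. By orthogonality, their sum has norm at most $C(\sum_{k\le n}h_k^2)^{1/2}$. $\square$

### 3.3 The martingales

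We use the following classical fact [EK, Theorem 4.9.17].

> **Echeverría's criterion.** Let $\mathcal L$ be the generator of a stochastic differential equation with locally Lipschitz coefficients of at most linear growth. If a probability $\pi$ satisfies $\pi(\mathcal L\varphi)=0$ for all $\varphi\in C_c^\infty$, then $\pi$ is invariant.

**Lemma 3.** *Let $X$ and $Y$ be Euler schemes, with any two step sequences, driven by the same Brownian motion. For every continuous $F:\mathbb R^{2d}\to\mathbb R$ of polynomial growth,*
$$\Lambda_T(F):=\frac1T\int_0^TF(\bar X_t,\bar Y_t)\,dt\longrightarrow\nu_\Delta(F)\quad\text{in }L^1\text{ as }T\to\infty.$$

*Proof.* Put $Z=(X,Y)$ and $\bar Z=(\bar X,\bar Y)$. Let $\mathcal L$ be the generator of the two-point motion, and let $\mathcal L_z$ be its version frozen at $z$. Fix $\varphi\in C_c^\infty(\mathbb R^{2d})$.

By Itô's formula and Lemma 1, $\int_0^T(\mathcal L_{\bar Z_t}\varphi)(Z_t)\,dt$ equals $\varphi(Z_T)-\varphi(Z_0)$ minus a martingale of $L^2$ norm $O(\sqrt T)$. Moreover,
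$$\big|(\mathcal L_{\bar Z_t}\varphi)(Z_t)-\mathcal L\varphi(\bar Z_t)\big|\le C(1+|\bar Z_t|^2)\,|Z_t-\bar Z_t|,$$
and the right side tends to $0$ in $L^1$ as $t\to\infty$. Hence $\Lambda_T(\mathcal L\varphi)\to0$ in $L^1$.

Let $\xi_T$ be any random variables with values in $[1,3]$. Consider the deterministic probability measures
$$\pi_T(\cdot)=\mathbb E[\xi_T\Lambda_T(\cdot)]\,/\,\mathbb E\,\xi_T .$$
By Lemma 1, their moments of every order are bounded in $T$, so they are tight. By the previous paragraph, $\pi_T(\mathcal L\varphi)\to0$. Since $\mathcal L\varphi$ is bounded and continuous, Echeverría's criterion shows that every limit point as $T\to\infty$ is invariant. By (C$_w$), $\pi_T\Rightarrow\nu_\Delta$.

The moment bounds now show that $\nu_\Delta$ has all moments and that $\pi_T(F)\to\nu_\Delta(F)$. With $\delta_T=\Lambda_T(F)-\nu_\Delta(F)$, this says that $\mathbb E[\xi_T\delta_T]\to0$. Take first $\xi_T=2+\operatorname{sign}\delta_T$, then $\xi_T=2$, and subtract. We get $\mathbb E|\delta_T|\to0$. $\square$

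Put $v=\nu(|\psi|^2)$. Apply Lemma 3 to $F(x,y)=|\psi(x)-\psi(y)|^2$, which vanishes on the diagonal, and to $F(x,y)=|\psi(x)|^2$. The second choice gives $\langle N^X\rangle_T/T\to v$ in $L^1$. We obtain
$$\frac{\mathbb E(N^X_T-N^Y_T)^2}{T}\to0,\qquad \frac{\mathbb E(N^X_T)^2}{T}\to v,\qquad \frac{N^X_T}{\sqrt T}\Rightarrow\mathcal N(0,v).\tag{7}$$

The first two limits follow from Itô's isometry. The third is the usual CLT for continuous martingales. To see it, write $N^X_t=\hat B_{\langle N^X\rangle_t}$ for a Brownian motion $\hat B$, enlarging the space if necessary. By Brownian scaling,
$$\mathbb P\big(|N^X_T-\hat B_{vT}|>\varepsilon\sqrt T\big)\le\mathbb P\Big(\Big|\frac{\langle N^X\rangle_T}T-v\Big|>\eta\Big)+\mathbb P\Big(\sup_{s\ge0,\ |s-v|\le\eta}|\hat B_s-\hat B_v|>\varepsilon\Big).$$
Now let $T\to\infty$ and then $\eta\to0$.

### 3.4 Proof of the theorem

By comparison with an integral, $\sum_{k\le x}k^{-s}$ equals $x^{1-s}/(1-s)+O(1)$ if $0<s<1$, and is $O(\log x)$ if $s\ge1$. Therefore $\Gamma(x)=\gamma_1x^{1-a}/(1-a)+O(1)$, and for each $j\ge0$,
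$$S_j(x):=\frac1{\Gamma(x)}\sum_{k\le x}\gamma_k^{j+1}=\kappa_j\,x^{-aj}+O(x^{a-1}\log x).\tag{8}$$
Here $\kappa_j=\gamma_1^j\,\frac{1-a}{1-a(j+1)}$ if $a(j+1)<1$, and $\kappa_j=0$ otherwise.

Let $\varepsilon_n=n^{-(1-a)/2}+n^{-aR}$. Each $T_r$ is of order $n^{1-a}$ and is a grid point of the schemes of level $r$. Apply Lemma 2 to each of the $2R-1$ schemes at its time $T_r$, divide by $T_r$, and form the combination $\tilde\nu_n(f)$. Three kinds of terms appear.

*Remainders.* By (8), the remainders of level $r$ have $L^2$ norm at most
$$C\Big(n^{a-1}+n^{-(1-a)/2}S_1(q_rn)^{1/2}+S_{R+1}(q_rn)\Big)=o(\varepsilon_n).$$

*Deterministic terms.* The scheme $X^r$ contributes $\sum_{j=0}^Rc_{j+1}\theta_r^{\,j}S_j(q_rn)$. The scheme $Y^r$ contributes the same expression with $\theta_r/M$ in place of $\theta_r$. By (8), (3) and (4), their weighted total is
$$\sum_{j=0}^Rc_{j+1}\kappa_j\omega_j\,n^{-aj}+o(\varepsilon_n)=\nu(f)+c_{R+1}\kappa_R\omega_R\,n^{-aR}+o(\varepsilon_n).$$

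*Martingales.* A level $r\ge2$ contributes $W_r\big(N^{Y^r}_{T_r}-N^{X^r}_{T_r}\big)/T_r$. This is $o_{L^2}(\varepsilon_n)$ by the first limit in (7).

Adding the three, we find for every $a\in(0,1)$ that
$$e_n=\frac{N^{X^1}_{T_1}}{T_1}+c_{R+1}\kappa_R\omega_R\,n^{-aR}+o_{L^2}\big(n^{-(1-a)/2}+n^{-aR}\big).\tag{9}$$

We have $T_1\sim\gamma_1(q_1n)^{1-a}/(1-a)$. By (7), the centred variable $n^{(1-a)/2}N^{X^1}_{T_1}/T_1$ converges in law to $\mathcal N(0,\sigma_f^2)$, and its variance tends to $\sigma_f^2$. When $a\le\frac1{2R+1}$, we have $c_{R+1}\kappa_R\omega_R=m_f$.

Finally, $aR-\frac{1-a}2$ has the sign of $a-\frac1{2R+1}$. So the first term of (9) dominates in case (a), the two terms have the same scale in case (b), and the first term is negligible in case (c). This proves all the assertions. $\blacksquare$

## 4. Agreement with the original statement

**The weights.** Put $\lambda_r=\theta_r(q_1/q_r)^a$ for $2\le r\le R$. Then (3) reads
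$$q_1^{aj}\omega_j=1-(1-M^{-j})\sum_{r=2}^RW_r\lambda_r^j .$$
The explicit weights of [PP, Lemma 1(a)] are defined exactly when the $\lambda_r$ are distinct. They can be written as
$$W_r=\sum_{k\ge0}H_r(M^{-k}),\qquad H_r(y)=\frac y{\lambda_r}\prod_{\substack{2\le s\le R\\ s\ne r}}\frac{y-\lambda_s}{\lambda_r-\lambda_s}.$$
Lagrange interpolation at the nodes $0,\lambda_2,\dots,\lambda_R$ gives
$$\sum_{r=2}^R\lambda_r^jH_r(y)=\begin{cases}y^j,&1\le j\le R-1,\\ y^R-y\prod_{s=2}^R(y-\lambda_s),&j=R.\end{cases}$$
Sum over $y=M^{-k}$, $k\ge0$, and use $\sum_kM^{-kj}=(1-M^{-j})^{-1}$. The first case gives (4). The second gives
$$\omega_R=\frac{1-M^{-R}}{q_1^{aR}}\sum_{k\ge0}M^{-kR}\prod_{s=2}^R(1-M^k\lambda_s),$$
which is the closed form of $\widetilde{\mathbf W}_{R+1}$ in [PP, Lemma 1(a)].

Two misprints in the arXiv version matter for this comparison. The non-degeneracy condition on the $q_r$ should say that the $\lambda_r$ are distinct. In the general display defining $\widetilde{\mathbf W}_{R+i}$, the exponent of $q_r$ should be $-a(R+i-1)$, in agreement with the closed form above.

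**The bias coefficient.** For $d=d'=1$, the binomial formula gives
$$A_mu=\sum_{i+j=m}\frac{b^i\sigma^{2j}}{i!\,j!\,2^j}\,u^{(i+2j)} .$$
For a standard Gaussian $U$ we have $1/(j!\,2^j)=\mathbb E[U^{2j}]/(2j)!$. So the operator $\varphi_m$ of [PP] is $A_m\mathcal Q$, where $\mathcal Qu$ solves $L\mathcal Qu=\nu(u)-u$. Unrolling (2) gives
$$\Psi_\ell=\sum_{k\ge1}\ \sum_{\substack{m_1,\dots,m_k\ge2\\ m_1+\dots+m_k=\ell+k-1}}\varphi_{m_1}\circ\dots\circ\varphi_{m_k}(f)\qquad(\ell\ge2).$$
This is the definition of $\Psi_\ell$ in [PP], so the constants $c_{R+1}$ agree.

**Random starting points.** Suppose the starting points are independent of the Brownian motions. If they have moments of all orders, the proof is unchanged. In general, convergence in law in (a) and (b), and in probability in (c), follows by conditioning on them, because the limits do not depend on the starting points.
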